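# Quantum limits of billiards from momentum space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of the phase space structure of billiard eigenfunctions is retained by their momentum densities. For convex planar billiards we derive two limit formulae. Away from the energy shell the rescaled density is a superposition of straight lines, one for each reflection. Near the shell it is a mixture of diffraction profiles, one for each chord. We prove that in a generic smooth billiard of positive curvature these two limits determine the quantum limit completely, and we find the exact ambiguity for every such billiard. For eigenfunctions of definite parity in the stadium, the first limit alone determines everything except the horizontal distribution of the bouncing ball mass. As applications we obtain necessary and sufficient conditions in momentum space for equidistribution and for strong scarring.

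## 1 Introduction

A quantum state has many representations, but the probability density in any one of them discards a phase. For the eigenfunctions of a billiard one would like to know the high energy limits of the Wigner functions, the quantum limits, since they record every localization which survives semiclassically. It is therefore natural to ask whether a single density is enough to recover them.

Bäcker and Schubert [1] proposed the momentum density $|\widehat\psi(p)|^2$ as a detector of localization. They expressed it through the normal derivative on the boundary and integrated out the radial variable. Their numerical study showed that the resulting angular distribution $I(\varphi)$ indicates localization in several cases, but not in all. Some loss is unavoidable: in the disc, eigenfunctions on different invariant tori have the same limit of $I(\varphi)$.

Our aim is to show that this loss is caused by the radial integration and not by the momentum representation. At wave number $k$ we consider two scales, $|p|-k$ of order $k$ and of order one. They give two limit measures $T$ and $P$, both built from $|\widehat\psi|^2$ alone. The main result (Theorem 3 and Corollary 4) is the following.

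> In a strictly convex billiard, two quantum limits with the same $T$ and $P$ can differ, inside the billiard, only by an exchange of mass between orbits which are point reflections of each other. In a generic smooth billiard of positive curvature they are equal.

No assumption on the dynamics is made, and no exceptional subsequence is removed.

The closest rigorous result we know concerns position space. Han [2] proved that in an ergodic planar billiard the Liouville measure is the only invariant probability measure with uniform position density. That theorem recognizes one measure, whereas here arbitrary quantum limits are recovered. In momentum space, $I(\varphi)$ was related to the autocorrelation function in [3], and the density on the shell is used as a numerical diagnostic, see e.g. [4]. We know of no earlier uniqueness theorem for quantum limits from momentum densities.

Several ingredients have classical counterparts. Section 2.2 is a semiclassical version of the Agmon–Hörmander asymptotics for Fourier transforms of densities on a submanifold [5]. Chord length distributions are familiar from small-angle scattering [6], and pairs of equal parallel chords are central to the covariogram problem [7]. The relation between interior and boundary limits is due to Gérard and Leichtnam [8].

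In section 2 we derive the two limit formulae, and in section 3 we solve the reconstruction problem. Section 4 contains applications and a discussion. Two lemmas on gliding mass are proved in the appendix.

## 2 Momentum distributions

### 2.1 Quantum limits and reduction to the boundary

Let $\Omega\subset\mathbb R^2$ be bounded and convex, with $C^{1,1}$ boundary $\Gamma$ of length $L$. We write $q(s)$ for the counterclockwise arclength parametrization, $\tau=q'$ for the tangent, $n$ for the outer normal and $\kappa$ for the curvature. We call $\Omega$ an *oval* if $\Gamma$ is $C^\infty$ and $\kappa>0$.

Let $\psi_j$ be real normalized Dirichlet eigenfunctions, extended by zero, with eigenvalues $k_j^2\to\infty$. Put $v_j=k_j^{-1}\partial_n\psi_j$. We often drop the index. As in [1], Green's formula gives

$$(-\Delta-k^2)\psi=kv\,\delta_\Gamma,\qquad 
\widehat\psi(p)=\frac{k}{2\pi(|p|^2-k^2)}\int_\Gamma v(s)\,e^{-ip\cdot q(s)}\,ds, \tag{1}$$

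where $\widehat\psi(p)=(2\pi)^{-1}\int e^{-ip\cdot q}\psi\,dq$. Rellich's identity $\int_\Gamma(q\cdot n)v^2\,ds=2$, with the origin in $\Omega$, shows that $v_j$ is bounded in $L^2(\Gamma)$.

Let $\mathrm{Op}$ denote the standard quantization with Planck constant $1/k$, in the plane or in the periodic variable $s$. Along a subsequence one has, for all smooth compactly supported symbols,

$$\langle \mathrm{Op}(a)\psi_j,\psi_j\rangle\to\int a\,d\mu,\qquad 
\langle \mathrm{Op}(b)v_j,v_j\rangle\to\int b\,d\beta .$$

We call $(\mu,\beta)$ a *quantum limit*. Here $\mu$ is a probability measure in the variables $(q,\omega)\in\overline\Omega\times S^1$, and $\beta$ is a finite measure in $(q,\xi)\in\Gamma\times\mathbb R$. Because $\psi_j$ is real, $\mu$ is even in $\omega$ and $\beta$ is even in $\xi$.

We use the transport equation of Gérard and Leichtnam for convex $C^{1,1}$ domains [8, Theorem 2.3], see also [9]. It states that $\beta$ is carried by $|\xi|\le1$, and that for smooth $a$

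$$2\int\omega\cdot\nabla_qa\,d\mu=\int\frac{a(q,\omega^+)-a(q,\omega^-)}{2\sqrt{1-\xi^2}}\,d\beta,\qquad 
\omega^\pm=\xi\tau\pm\sqrt{1-\xi^2}\,n . \tag{2}$$

At $|\xi|=1$ the quotient means $n\cdot\nabla_\omega a(q,\xi\tau)$. By approximation, (2) holds for $a\in C^1$.

It is convenient to rewrite (2) in terms of chords. Let $\mathcal C$ be the space of oriented lines meeting $\Omega$. The chord $c\in\mathcal C$ has direction $\omega(c)$, length $\ell(c)$, and runs from $q_-(c)$ to $q_+(c)$. The maps

$$e_\pm(c)=\bigl(q_\pm,\ \omega\cdot\tau(q_\pm)\bigr)$$

are homeomorphisms onto $\Gamma\times(-1,1)$, and $B=e_-^{-1}e_+$ is the billiard map. For a measure $m$ on $\mathcal C$ define $\mu_m$ and $\beta_m$ by

$$\int a\,d\mu_m=\int_{\mathcal C}\int_0^{\ell}a(q_-+r\omega,\omega)\,dr\,dm,\qquad 
\beta_m=4\sqrt{1-\xi^2}\,(e_+)_*m .$$

Test functions supported over $\Omega$ show that $\mu$ is constant along chords. Hence its restriction to $\Omega\times S^1$ is $\mu_m$ for a unique measure $m$, the *flux*, and $\int\ell\,dm\le1$. The contribution of $\mu_m$ to the left side of (2) is

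$$2\int\bigl[a(q_+,\omega)-a(q_-,\omega)\bigr]\,dm .$$

Next take $a=d(q)\,a_1(q,\omega)$, where $d$ is a $C^1$ defining function of $\Gamma$. Only the integral of $(\omega\cdot n)a_1$ over $\Gamma\times S^1$ survives in (2), so the part of $\mu$ over $\Gamma$ is carried by tangent vectors. Finally, test functions supported near the outgoing vectors, or near the incoming ones, give

$$(e_+)_*m=(e_-)_*m=\frac{\beta}{4\sqrt{1-\xi^2}}\qquad\text{on }|\xi|<1 . \tag{3}$$

Thus $m$ is invariant under $B$. It is also invariant under reversal of chords.

The remaining mass glides along the boundary. It is described by two lemmas, proved in the appendix.

**Lemma A.** *Let $(\mu_0,\beta_0)$ be finite signed measures, even in $\omega$ and $\xi$, which satisfy (2). Suppose that $\mu_0$ is carried by the unit tangent vectors of $\Gamma$ and $\beta_0$ by $|\xi|=1$. If $\gamma$ is the total mass of $\mu_0$, then*

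$$\mu_0=\frac{\gamma}{2L}\,ds\,(\delta_\tau+\delta_{-\tau}),\qquad \beta_0=\frac{\gamma}{L}\,\kappa\,ds\,(\delta_1+\delta_{-1}). \tag{4}$$

**Lemma B.** *The pair $(\mu_m,\beta_m)$ satisfies (2) if $m$ is a finite $B$-invariant signed measure, or if $m$ is the flux of a quantum limit in an oval.*

Applying Lemma A to a difference of total mass zero shows that **two quantum limits with the same flux are equal**. In an oval the two lemmas show moreover that $(\mu,\beta)$ is the sum of $(\mu_m,\beta_m)$ and the pair (4), with $\gamma=1-\int\ell\,dm$.

### 2.2 Momentum density away from the energy shell

Very little probability lies at distances of order $k$ from the shell, so we magnify it. Define

$$T_j(\eta):=2\pi k^3\,(|\eta|^2-1)^2\,|\widehat\psi_j(k\eta)|^2=\frac{k}{2\pi}\left|\int_\Gamma v_j\,e^{-ik\eta\cdot q(s)}\,ds\right|^2 , \tag{5}$$

where the second equality is (1). To a boundary point $(q,\xi)$ we associate the line

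$$\Lambda(q,\xi)=\{\eta\in\mathbb R^2:\ \eta\cdot\tau(q)=\xi\}.$$

For $|\xi|<1$ this is the line through the directions $\omega^+$ and $\omega^-$ before and after the reflection.

For a Schwartz function $g$, let $Xg(q,\xi)$ be its integral over $\Lambda(q,\xi)$, and put $\check g(z)=\int g(\eta)e^{i\eta\cdot z}d\eta$. Then

$$\int Xg(q,\xi)\,e^{ir\xi}\,d\xi=\check g(r\tau(q)). \tag{6}$$

From (5) and (6), respectively, one gets

$$\int g\,T_j\,d\eta=\frac k{2\pi}\int_0^L\!\!\int_{|r|\le L/2}v(s)v(s-r)\,\check g\bigl(k(q(s)-q(s-r))\bigr)\,dr\,ds,$$

$$\langle\mathrm{Op}(Xg)v,v\rangle=\frac k{2\pi}\int_0^L\!\!\int_{\mathbb R}v(s)v(s-r)\,\check g\bigl(kr\tau(s)\bigr)\,dr\,ds .$$

We compare the two kernels, extending the first by zero to $|r|>L/2$. For $|r|\le L/2$ we have

$$|q(s)-q(s-r)-r\tau(s)|\le Cr^2,\qquad |q(s)-q(s-r)|\ge |r|/C .$$

Hence the two factors involving $\check g$ differ by at most $C_g\,kr^2(1+k|r|)^{-4}$. For small $r$ this follows from the mean value theorem, and for the other $r$ from the decay of each factor. The Cauchy–Schwarz inequality in $s$ now bounds the difference of the two integrals by

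$$C_g\|v\|^2\int k^2r^2(1+k|r|)^{-4}dr=O(k^{-1}).$$

The symbol $Xg$ is continuous in $s$ with values in the Schwartz space. It can therefore be approximated by smooth compactly supported symbols in the norm $\int\sup_s|\int b(s,\xi)e^{ir\xi}d\xi|\,dr$, which controls both $\|\mathrm{Op}(b)\|$ and $\sup|b|$. So $\langle\mathrm{Op}(Xg)v_j,v_j\rangle\to\int Xg\,d\beta$.

This relation can be inverted. Functions of lines are functions $b(\tau,\xi)$ with $b(-\tau,-\xi)=b(\tau,\xi)$. Suppose that $\int b(\tau,\xi)e^{ir\xi}d\xi$ is smooth and compactly supported in $r\ne0$. Then (6) defines a function $\check g\in C_c^\infty(\mathbb R^2)$ with $Xg=b$. Such $b$ are uniformly dense in the continuous functions of lines vanishing at infinity, because $C_c^\infty(\mathbb R\setminus0)$ is dense in $L^1(\mathbb R)$. We have proved the following.

**Theorem 1.** *For every Schwartz function $g$,*

$$\int g\,T_j\,d\eta=\langle\mathrm{Op}(Xg)v_j,v_j\rangle+O_g(k_j^{-1}). \tag{7}$$

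*Along a sequence with quantum limit $(\mu,\beta)$, the densities $T_j$ converge to the tempered measure $T$ given by $\int g\,dT=\int Xg\,d\beta$. The measure $T$ and the measure $\lambda:=\Lambda_*\beta$ on lines determine each other.*

### 2.3 Momentum density near the energy shell

Let $P_j$ be the joint distribution of

$$\omega=p/|p|,\qquad t=|p|-k_j$$

under $|\widehat\psi_j(p)|^2dp$. Its marginals are the angular distribution $I_j(\varphi)$ and the shifted radial distribution $R_j(k_j+t)$ of [1]. In this subsection we assume that $\Omega$ is strictly convex, or that $\mu$ has no mass over $\Gamma$.

We compute the Fourier transform of $P_j$ in $t$. Fix $r\ne0$ and $b\in C^\infty(S^1)$. With $D=-i\nabla$ and $U(r)=e^{ir(|D|-k)}$, put

$$W_j(a)=\langle\mathrm{Op}(a)U(r)\psi_j,\psi_j\rangle,\qquad a\in C_c^\infty\bigl(\mathbb R^2\times(\mathbb R^2\setminus0)\bigr).$$

Write $\hat\eta=\eta/|\eta|$. Let $a_0(q,\eta)$ be $b(\hat\eta)$ times cutoffs equal to one near $q\in\overline\Omega$ and near $|\eta|=1$. Then

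$$\int b(\omega)e^{irt}\,dP_j=W_j(a_0)+o(1).$$

Since $U(r)$ is unitary, every symbol satisfies

$$\limsup_j|W_j(a)|\le\lim_j\|\mathrm{Op}(a)^*\psi_j\|=\|a\|_{L^2(\mu)} . \tag{8}$$

The kernel of $\mathrm{Op}(a)U(r')$ is

$$e^{-ikr'}\Bigl(\frac k{2\pi}\Bigr)^2\int a(q,\eta)\,e^{ik[(q-q')\cdot\eta+r'|\eta|]}\,d\eta .$$

By integration by parts it is $O(k^{-\infty})$, uniformly for $q'$ in a compact set which avoids all points $q+r'\hat\eta$ with $(q,\eta)\in\operatorname{supp}a$. We apply this in two regions.

In the first region $q+r\hat\eta\notin\overline\Omega$. For $a$ supported there $W_j(a)\to0$, because $\psi_j$ is supported in $\overline\Omega$.

In the second region both $q$ and $q+r\hat\eta$ lie in $\Omega$. By convexity the segment between them avoids $\Gamma$. From (1),

$$\partial_{r'}\,\mathrm{Op}(a)U(r')\psi=i\,\mathrm{Op}\Bigl(\frac{a}{1+|\eta|}\Bigr)U(r')(v\,\delta_\Gamma),$$

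which is $O(k^{-\infty})$ in $L^2$ for $r'$ between $0$ and $r$. For $a$ supported in this region we may thus replace $U(r)$ by the identity, and $W_j(a)\to\int a\,d\mu$.

The rest of $\overline\Omega\times S^1$ consists of the points for which $q$ and $q+r\omega$ lie in $\overline\Omega$, one of them on $\Gamma$. Each chord has only finitely many such points, and under strict convexity no tangent vector is of this kind. So this set is $\mu$-null. Exhausting the two open regions by cutoffs and using (8) for the remainder, we obtain

$$\lim_j\int b(\omega)e^{irt}\,dP_j=\int_{\mathcal C}b(\omega)\,(\ell-|r|)_+\,dm . \tag{9}$$

The function $(\ell-|r|)_+$ is the Fourier transform of $2\sin^2(t\ell/2)/(\pi t^2)$. Integrating (9) against Schwartz functions of $r$ therefore gives the limit of $P_j$. Conversely, the second distributional derivative of (9) on $r>0$ is the image of $b(\omega)\,dm$ under $\ell$. This proves the second limit formula.

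**Theorem 2.** *Let $\Omega$ be strictly convex, or let $\mu$ have no mass over $\Gamma$. Then for $f\in C_0(S^1\times\mathbb R)$*

$$\int f\,dP_j\ \to\ \int f\,dP:=\int_{\mathcal C}\int_{\mathbb R}f(\omega(c),t)\,\frac{2\sin^2(t\,\ell(c)/2)}{\pi t^2}\,dt\,dm(c). \tag{10}$$

*The measure $P$ and the image of $m$ under $(\omega,\ell)$ determine each other.*

The total mass of $P$ is $\int\ell\,dm$. Gliding mass escapes to $|t|=\infty$.

## 3 Reconstruction of quantum limits

### 3.1 Strictly convex billiards

Let $\Omega$ be strictly convex. Neither $P$ nor $T$ sees individual chords, since each is blind to an exchange of two of them. The two exchanges are different, however, and we will play one against the other.

Every $q\in\Gamma$ has a unique antipode $Aq$, defined by $n(Aq)=-n(q)$. The midpoints

$$M(q)=\tfrac12(q+Aq)$$

trace out the Wigner caustic [10], also called the middle hedgehog [11].

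We call an orbit *reflectable* if $M$ takes a single value $o$ at all its reflection points. The point reflection $q\mapsto2o-q$ then sends these points to their antipodes, and so maps the orbit to an orbit. Conversely, a point reflection which maps an orbit to an orbit reverses the normals, so the orbit is reflectable. Let $\mathcal R\subset\mathcal C$ be the set of chords of reflectable orbits.

For a fixed direction $\omega$ the chords form an interval. On it $\ell$ is strictly concave and tends to zero at both ends. There is thus a unique longest chord, characterized by having antipodal endpoints. We define two maps of this interval:

* $\sigma$ exchanges the two chords of equal length and fixes the longest one.
* $J$ sends $c$ to the chord of the same direction which starts at $Aq_+(c)$.

Both are decreasing homeomorphisms, and both fix the longest chord. On $\mathcal R$ they agree, and each gives the point reflection of $c$ in $o$, traversed backwards.

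Now take two quantum limits with fluxes $m,m'$ and with the same $P$ and $T$. Put $\nu=m-m'$. The fibres of $(\omega,\ell)$ are the orbits of $\sigma$, so Theorem 2 gives

$$\sigma_*\nu=-\nu . \tag{11}$$

The fibres of $\Lambda$ are the orbits of the involution $\iota(q,\xi)=(Aq,-\xi)$, so by Theorem 1 the measure $\beta-\beta'$ is odd under $\iota$. Since $\iota$ preserves $|\xi|$ and $J=e_-^{-1}\iota\,e_+$, equation (3) gives

$$J_*\nu=-\nu . \tag{12}$$

Hence the total variation $|\nu|$ is invariant under $S=J\sigma$. We claim that $S$ is the identity $|\nu|$-almost everywhere.

Label the chords of direction $\omega$ by

$$y=\pm\bigl(1-\ell/\ell_{\max}(\omega)\bigr)\in(-1,1),$$

where the sign tells on which side of the longest chord they lie. Then $S(\omega,y)=(\omega,S_\omega(y))$, with $S_\omega$ an increasing homeomorphism and $S_\omega(0)=0$. For rational $x\in(0,1)$ consider

$$E_x=\{(\omega,y):\ 0\le y\le x,\ S_\omega(x)<x\}.$$

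On $E_x$ the length is bounded below, and $\int\ell\,d|\nu|\le2$, so $E_x$ has finite measure. Also $SE_x\subset E_x$. By invariance,

$$E_x\setminus SE_x=\{(\omega,y):\ S_\omega(x)<y\le x\}$$

is a null set. Every point with $y>0$ and $S_\omega(y)<y$ lies in one of these countably many sets. The same argument applies to $S^{-1}$ and to $y<0$, which proves the claim.

As $|\nu|$ is $\sigma$-invariant, almost every $c$ satisfies both $J\sigma c=c$ and $Jc=\sigma c$. These two equations say that $\sigma c$ ends at $Aq_-(c)$ and starts at $Aq_+(c)$. But $\sigma c$ and $c$ have the same direction and length, so

$$Aq_--Aq_+=q_+-q_-,\qquad\text{that is,}\qquad M(q_-)=M(q_+).$$

Since $|\nu|$ is $B$-invariant, this holds along the whole orbit of almost every chord. Thus $\nu$ is carried by $\mathcal R$.

Conversely, let $\Omega$ be an oval, and let $\nu$ be carried by $\mathcal R$ and satisfy (11). Then $P=P'$ by Theorem 2. Because $J=\sigma$ on $\mathcal R$, (12) holds as well, so $\Lambda_*\beta_m=\Lambda_*\beta_{m'}$. Finally (11) gives $\int\ell\,d\nu=0$, so the gliding parts (4) agree, and $T=T'$. We arrive at our main result.

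**Theorem 3.** *Let $\Omega$ be strictly convex with $C^{1,1}$ boundary. If two quantum limits have the same $P$ and $T$, then the difference of their fluxes is carried by the reflectable orbits and is odd under $\sigma$. In an oval this condition is also sufficient.*

### 3.2 Generic, analytic and symmetric billiards

Call $o$ a *triple point* if it is the midpoint of at least three different antipodal pairs. We first show that only triple points can cause an ambiguity.

Consider a reflectable orbit whose centre $o$ is not a triple point. Its reflection points lie on one antipodal pair, or among the vertices of a parallelogram centred at $o$. We claim that it shares an unoriented chord with its point reflection.

Otherwise the orbit contains no chord through $o$, and at most one of any two opposite sides of the parallelogram. So it consists of one side or of two adjacent sides. A vertex belonging to only one chord of the orbit is hit perpendicularly. For one side, the two endpoints would then be antipodal, which they are not. For two adjacent sides the free endpoints are antipodal, so both sides would be parallel to the same normal, which is impossible. This proves the claim.

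The orbit therefore coincides with its reflection up to reversal. Now the sign $d\nu/d|\nu|$ is almost everywhere invariant under $B$ and under reversal, while by (11) it is odd under $\sigma$. Hence these orbits are $|\nu|$-null.

Triple points are exceptional. Let $H(\alpha)$ be the support function of an oval and $n=(\cos\alpha,\sin\alpha)$. Then $q=Hn+H'n'$, and so

$$M=Gn+G'n',\qquad G(\alpha)=\tfrac12\bigl(H(\alpha)-H(\alpha+\pi)\bigr).$$

Add to $H$ a small element $F$ of the six-dimensional space spanned by the sines and cosines of $\alpha$, $3\alpha$ and $5\alpha$. A triple point $o$ at angles $\alpha_1,\alpha_2,\alpha_3$, distinct modulo $\pi$, prescribes the six numbers $F(\alpha_i),F'(\alpha_i)$. These determine $F$, because $e^{5i\alpha}F$ is a polynomial of degree at most five in $e^{2i\alpha}$.

The bad perturbations thus form the image of the five parameters $(o,\alpha_1,\alpha_2,\alpha_3)$ under a smooth map into $\mathbb R^6$, which is a null set. Moreover, having a triple point with angles separated by at least $1/N$ modulo $\pi$ is a closed condition. So the ovals without triple points form a dense $G_\delta$ set in the $C^\infty$ topology.

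For an analytic oval, the set of pairs $\alpha_1\neq\alpha_2$ modulo $\pi$ with $M(\alpha_1)=M(\alpha_2)$ is semianalytic in a compact torus. It is therefore finite or contains an analytic arc. Along such an arc

$$M'(\alpha_1)\,\dot\alpha_1=M'(\alpha_2)\,\dot\alpha_2,\qquad M'=(G+G'')\,n' .$$

The vectors $n'(\alpha_1)$ and $n'(\alpha_2)$ are independent, so both sides vanish. Then $M$ is constant on an interval, hence everywhere, and the oval has a centre of symmetry. Without a centre, only finitely many chords belong to reflectable orbits centred at triple points. These orbits are necessarily periodic.

If $\Omega=-\Omega$, then $\sigma=J$ is induced by $(q,\omega)\mapsto(-q,\omega)$. For real eigenfunctions with $\psi_j(-q)=\pm\psi_j(q)$ the flux is invariant under this map. Either of (11) and (12) then forces $\nu=0$.

Since the flux determines the quantum limit, we can collect these facts as follows.

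**Corollary 4.** *Let $\Omega$ be strictly convex with $C^{1,1}$ boundary.*

1. *If there is no triple point, then $P$ and $T$ determine the quantum limit. This holds for a dense $G_\delta$ set of ovals, and for almost every small perturbation $F$ of any given oval.*
2. *In an analytic oval without a centre of symmetry, $P$ and $T$ determine the quantum limit outside a fixed finite set of periodic orbits.*
3. *If $\Omega=-\Omega$, then either $P$ or $T$ alone determines the quantum limit among those of eigenfunctions of definite parity.*

In cases 1 and 3 it follows by compactness that a sequence of eigenfunctions has convergent Wigner functions if and only if $P_j$ and $T_j$ converge.

### 3.3 The stadium billiard

Let $\Omega$ be the rectangle $[-a,a]\times[-1,1]$ with two unit half-discs attached. Let $\mathcal B$ be the set of bouncing ball chords, that is, the vertical chords with $|x|\le a$. We use the same letter for the corresponding subset of phase space.

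The preimage under $\Lambda$ of the line $\{\eta_x=0\}$ consists of the points of the closed straight sides with $\xi=0$. By (3), the atom of $\lambda$ at this line has weight $4m(\mathcal B)$. These chords have length $2$, so

$$\mu(\mathcal B)=\tfrac12\,\lambda\bigl(\{\eta_x=0\}\bigr). \tag{13}$$

Over the open semicircles, $\Lambda$ takes values in the non-vertical lines, and its fibres are the orbits of $\iota(q,\xi)=(-q,-\xi)$. Therefore $T$ determines $\beta+\iota_*\beta$ there.

Reflections on the straight sides conserve the horizontal velocity, so every orbit outside $\mathcal B$ reaches an open semicircle. Consequently, an equality or inequality between $B$-invariant measures which holds on the chords ending on the open semicircles holds on all of $\mathcal C\setminus\mathcal B$.

For eigenfunctions of definite parity under $q\mapsto-q$ one has $\iota_*\beta=\beta$. If two such limits have the same $T$, then $\nu=m-m'$ is carried by $\mathcal B$, and by (13) it has total mass zero. Lemmas A and B then give $\mu-\mu'=\mu_\nu$.

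The Liouville measure has flux $m_L$ with $(e_+)_*m_L=ds\,d\xi/(2\pi|\Omega|)$. The corresponding measure $T$ has the density

$$T_L(\eta)=\frac{2}{\pi(4a+\pi)}\left[4a\,(1-\eta_x^2)_+^{1/2}+\int_0^{2\pi}\bigl(1-|\eta|^2\cos^2\alpha\bigr)_+^{1/2}\,d\alpha\right]. \tag{14}$$

Suppose that $T=T_L$, without any parity assumption. Then $m(\mathcal B)=0$ by (13). On the open semicircles $\beta+\iota_*\beta=2\beta_{m_L}$, and hence $m\le2m_L$. The billiard map is ergodic [12], so $m$ is a multiple of $m_L$, and the same identity shows that $m=m_L$. Thus $\mu$ is the Liouville measure. Conversely, if $\mu$ is the Liouville measure, Lemmas A and B give $\beta=\beta_{m_L}$ and so $T=T_L$.

**Theorem 5.** *In every stadium the following hold.*

1. *The mass of a quantum limit on the bouncing ball orbits is given by (13).*
2. *For eigenfunctions of definite parity, $T$ determines $\mu$ outside the bouncing ball orbits.*
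3. *A sequence of real eigenfunctions equidistributes in phase space if and only if $T_j\to T_L$ as measures.*

The second statement covers all four symmetry classes of the stadium, including the two studied in [1].

## 4 Summary, applications and discussion

We have shown that the momentum density, read on two radial scales, determines the quantum limit in a generic oval, and we have identified what it misses in the other ovals.

A first application is an exact criterion for strong scars. Suppose that $\mu$ gives mass $\varepsilon$ to an oriented periodic orbit of length $L_0$. Then $m$ has an atom $\varepsilon/L_0$ on each of its chords. By (3), each reflection contributes to $T$ a straight ridge through the incoming and outgoing directions, of linear density $4\varepsilon\sqrt{1-\xi^2}/L_0$.

In an oval the converse holds too. Distinct lines meet in at most one point, so $T$ charges a line only if $\lambda$ has an atom there. If the line meets the open unit disc, then $m$ has an atom $c$, and all $B^ic$ are atoms of the same weight. With $w$ as in the appendix, $\int w\,dm<\infty$, whereas (16) makes $\sum_iw(B^ic)$ diverge. So the orbit of $c$ is finite. Hence *a quantum limit in an oval charges a periodic orbit if and only if $T$ charges a line meeting the open unit disc.*

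The disc shows what is gained over $I(\varphi)$. In the unit disc take the normalized eigenfunctions proportional to $J_N(kr)\cos N\theta$, with $N\to\infty$ and $N/k\to\xi_0<1$. Then $I_j=\pi^{-1}\cos^2N\varphi$ tends weakly to $1/2\pi$ for every $\xi_0$. On the other hand, $T$ has density $\frac2\pi(|\eta|^2-\xi_0^2)^{-1/2}$ for $|\eta|>\xi_0$ and vanishes elsewhere, which identifies the torus.

Our formulae also bear on two earlier numerical observations. The first term in (14) does not decay in $\eta_y$, in agreement with the vertical stretching of the stadium pictures in [1]. For the Liouville measure, (9) is the angular average, with weight $b$, of $|\Omega\cap(\Omega+r\omega)|/|\Omega|$. This is the overlap factor used in [3] to improve the expansion of the autocorrelation function.

Some questions remain open. The estimate (7) holds for any domain bounded by a $C^{1,1}$ curve, but the reconstruction uses convexity. In particular it does not cover the cardioid, which has a cusp and in which three boundary points share a tangent direction. Scars whose weight tends to zero leave no trace in a quantum limit and are not addressed. Finally, Theorem 3 characterizes the differences which $P$ and $T$ cannot see, but we have not constructed two distinct limits of eigenfunctions with such a difference.

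## Appendix: Gliding mass

*Proof of Lemma A.* Let $\rho$ and $b$ be the projections of $\mu_0$ and $\beta_0$ to $\Gamma$. Insert $a=\omega\cdot Y(q)$ in (2), where $Y$ is a $C^1$ vector field. This gives

$$2\int\tau\cdot\partial_sY\,d\rho=\int Y\cdot n\,db .$$

Every $C^1$ vector function on $\Gamma$ extends to such a field, so $\partial_s(\tau\rho)=-\frac12nb$ as distributions. Thus $\tau\rho$ is a function of bounded variation. Since $\tau$ is Lipschitz, the product rule gives

$$\partial_s\rho=\partial_s(\tau\cdot\tau\rho)=(\tau'\cdot\tau)\rho-\tfrac12(\tau\cdot n)\,b=0 .$$

Hence $\rho=\gamma\,ds/L$. From $\tau'=-\kappa n$ we get $b=2\kappa\rho$, and evenness yields (4). ∎

*Proof of Lemma B.* Put $f(c)=a(q_-(c),\omega(c))$. For the pair $(\mu_m,\beta_m)$ both sides of (2) are absolutely convergent integrals over $\mathcal C$, and their difference is

$$2\int(f\circ B-f)\,dm . \tag{15}$$

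This vanishes if $m$ is finite and invariant.

The flux of a quantum limit may be infinite. Let $w(c)$ be the value of $\sqrt{1-\xi^2}$ at $e_-(c)$. By (3), $\int w\,dm<\infty$. In an oval, the standard expansion of the billiard map near grazing (see [13]) gives

$$|w\circ B-w|\le C\min(w,\,w\circ B)^2 . \tag{16}$$

The cutoff $\chi_\delta=\min(1,w/\delta)$ is $m$-integrable, so by invariance

$$\int\chi_\delta\,(f\circ B-f)\,dm=\int(\chi_\delta-\chi_\delta\circ B)\,f\circ B\,dm .$$

By (16), the integrand on the right vanishes unless $w\le C'\delta$, and there it is bounded by $C'w$. Letting $\delta\to0$ and using dominated convergence on both sides shows that (15) is zero. ∎
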